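\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}

\title[Steklov eigenvalues and coarse discretizations]{A short proof of the Steklov spectral comparison for coarse discretizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colbois, Girouard and Raveendran compared the Steklov eigenvalues of a compact manifold with cylindrical boundary and bounded geometry to those of a graph which discretizes it. We give a short proof of their theorem, using only volume estimates, the Poincar\'e inequality on balls and the min-max principle. The argument treats all eigenvalues of the graph in the same way, and it removes the factor $1/k$ from their comparison of the $k$-th eigenvalues.
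\end{abstract}

\maketitle

\section{Introduction}

Consider a compact connected Riemannian manifold $M$ of dimension $n\geq2$, whose boundary $\Sigma$ is smooth and non-empty. A number $\sigma$ is a \emph{Steklov eigenvalue} of $M$ if some non-zero harmonic function $F$ has outward normal derivative $\partial_\nu F=\sigma F$ along $\Sigma$. These eigenvalues form a sequence $0=\sigma_1(M)<\sigma_2(M)\leq\cdots$, given by
\begin{equation}\label{eq:minmaxM}
\sigma_k(M)=\min_{E}\max_{0\neq F\in E}\frac{\int_M|\nabla F|^2}{\int_\Sigma F^2}.
\end{equation}
Here $E$ runs over the $k$-dimensional spaces of Lipschitz functions on $M$, and a quotient with zero denominator is read as $+\infty$. The span of the first $k$ eigenfunctions realizes the minimum.

We work in the class $\mathcal M(\kappa,r_0,n)$ of Colbois, Girouard and Raveendran \cite{CGR}. For $\kappa\geq0$ and $r_0\in(0,1)$, it is defined by the following conditions:
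\begin{itemize}
\item[H1)] near $\Sigma=\{0\}\times\Sigma$, the manifold is the Riemannian product $[0,1]\times\Sigma$;
\item[H2)] $\operatorname{Ric}_M\geq-(n-1)\kappa$;
\item[H3)] $\operatorname{Ric}_\Sigma\geq-(n-2)\kappa$;
\item[H4)] $\operatorname{inj}_M>r_0$ at all points at distance more than $1$ from $\Sigma$;
\item[H5)] $\operatorname{inj}_\Sigma>r_0$ everywhere on $\Sigma$.
\end{itemize}

\subsection{The comparison theorem}
An $\epsilon$-discretization of $M$ is a finite graph $\Gamma$ whose vertex set $V$ is a net in $M$, with a set $V_\Sigma\subset V$ of boundary vertices. The construction, due to \cite{CGR}, is recalled in Definition~\ref{def:disc}. For $f\in\R^V$, let
\[
q(f)=\sum_{v\sim w}\bigl(f(v)-f(w)\bigr)^2,\qquad
\|f\|_{V_\Sigma}^2=\sum_{v\in V_\Sigma}f(v)^2,
\]
where the first sum is over the edges. For $1\leq k\leq|V_\Sigma|$, the Steklov eigenvalues of the graph are
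\begin{equation}\label{eq:minmaxG}
\sigma_k(\Gamma,V_\Sigma)=\min_{\substack{E\subset\R^V\\ \dim E=k}}\ \max_{0\neq f\in E}\frac{q(f)}{\|f\|_{V_\Sigma}^2}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $0<\epsilon<r_0/4$. There are constants $a,b>0$, depending only on $\kappa$, $n$ and $\epsilon$, such that for every $M\in\mathcal M(\kappa,r_0,n)$, every $\epsilon$-discretization $(\Gamma,V_\Sigma)$ of $M$ and every $k$ with $2\leq k\leq|V_\Sigma|$,
\[
a<\frac{\sigma_k(M)}{\sigma_k(\Gamma,V_\Sigma)}<b.
\]
\end{theorem}

For $k=1$ both eigenvalues vanish. Theorem~\ref{thm:main} contains all three assertions of the main theorem of \cite[Theorem 3]{CGR}. There, the lower bound $a$ is obtained when $k=2$ or when $k\sigma_k(M)$ is small, and it is replaced by $a/k$ in general.

\subsubsection*{Comments and earlier work}
The proof in \cite{CGR} follows the scheme of Kanai \cite{Kanai1,Kanai2}, Chavel \cite[Section VI.5]{Chavel} and Mantuano \cite{Mantuano}: an averaging operator $D$ carries functions from the manifold to the graph, and a smoothing operator $S$ carries them back. We keep this scheme and change both operators.
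\begin{itemize}
\item In \cite{CGR}, the value of $DF$ at a boundary vertex is an average over a ball of $\Sigma$. This brings in the tangential energy of $F$ along $\Sigma$, which is estimated for low eigenfunctions by separation of variables. Passing to their linear combinations costs a factor $k$. Here $D$ averages over an $n$-dimensional ball at every vertex, so the tangential energy never appears.
\item Our $Sf$ is equal to $f(v)$ on a small ball around each vertex $v$. Hence $S$ is injective, and the boundary norm of $Sf$ controls that of $f$ with no error term.
\end{itemize}
The resulting estimates hold for arbitrary functions. We can therefore do without the Fourier expansion on the cylinder, the Poincar\'e inequality on products, the estimates for $SD$ and $DS$, Cheng's eigenvalue bound, and the separate treatment of small and large eigenvalues. No result of \cite{CGR} is used.

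The individual tools are standard. Lemma~\ref{lemma:chain} is Kanai's chaining argument, a version of which is in \cite[Section 2]{CGR}, and the energy bounds for $D$ and $S$ follow the pattern of \cite{Chavel}. Combining local Poincar\'e inequalities with a dimension count is a classical way to bound eigenvalues from below; see for instance \cite{HKP}. A trace inequality on a collar is used by Chakradhar, Colbois and Hassannezhad \cite{CCH} to compare Steklov and Neumann eigenvalues. Trace and Poincar\'e inequalities on pieces of a surface also enter the graph comparison of Jin and Wang \cite[Appendix B]{JW}.

We are not aware of an earlier proof of Theorem~\ref{thm:main} without the factor $1/k$. This loss is visible in the work of Tschanz \cite{Tschanz}, who uses \cite{CGR} to transfer a bound of order $k^{2/n}$ from manifolds to graphs and obtains the order $k^{1+2/n}$. The convergence results of Audet-Beaumont \cite{AB} and Lyons \cite{Lyons} concern a different regime, in which the graphs are weighted and the mesh tends to zero.

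\subsection{Notations}
The letters $c$ and $C$ stand for positive constants which depend only on $\kappa,n,\epsilon$ and may change from line to line. We write $d$ for the Riemannian distance, $|\cdot|$ for volume or cardinality, and $\|\cdot\|_M$, $\|\cdot\|_\Sigma$ for the $L^2$ norms on $M$ and $\Sigma$.

\subsection{Plan of the paper}
Section~\ref{sec:disc} describes the graph and its local geometry. The operators $D$ and $S$ are constructed in Section~\ref{sec:prelim}, and Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}.

\section{The discretization and its local geometry}\label{sec:disc}

Fix $M\in\mathcal M(\kappa,r_0,n)$ and $0<\epsilon<r_0/4$. Let $M'=M\setminus([0,4\epsilon)\times\Sigma)$, and let $\pi:M\to M'$ be the retraction which sends $(t,y)$ to $(4\epsilon,y)$ for $t<4\epsilon$.

\begin{defi}[\cite{CGR}]\label{def:disc}
Let $V_\Sigma$ be a maximal $\epsilon$-separated subset of $\Sigma$, and let $V_I$ be a maximal $\epsilon$-separated subset of $M'$ containing $\pi(V_\Sigma)$. In $V=V_\Sigma\cup V_I$, join two distinct points if their distance is less than $3\epsilon$, and also join each $v\in V_\Sigma$ to $\pi(v)$. The resulting pair $(\Gamma,V_\Sigma)$ is an \emph{$\epsilon$-discretization} of $M$.
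\end{defi}

Neither $\pi$ nor the projection $[0,1]\times\Sigma\to\Sigma$ increases lengths, so it does not matter whether separation is measured intrinsically or in $M$. Distinct vertices are at least $\epsilon$ apart, and adjacent vertices are at most $4\epsilon$ apart. By maximality, each point of $\Sigma$ is within $\epsilon$ of $V_\Sigma$, and each point of $M'$ is within $\epsilon$ of $V_I$. Every point of $M$ is within $2\epsilon$ of $\Sigma\cup M'$, so
\begin{equation}\label{eq:dense}
d(x,V)\leq3\epsilon\qquad\text{for all }x\in M.
\end{equation}

Let $\widehat M$ be the double of $M$ along $\Sigma$. By H1 it is a smooth closed Riemannian manifold, and it satisfies H2. Folding $\widehat M$ onto $M$ does not increase lengths, so the distance of $\widehat M$ extends that of $M$. \emph{The balls $B(p,r)$ are taken in $\widehat M$}, while $B_\Sigma(y,r)$ denotes a ball of $\Sigma$. For $v\in V$, set
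\[
B_v=B(v,5\epsilon).
\]

We use three classical facts about balls in a closed Riemannian manifold of dimension $m$.
\begin{itemize}
\item \emph{Bishop--Gromov.} If $\operatorname{Ric}\geq-(m-1)\kappa$ and $0<r<R$, then $|B(p,R)|\leq C(m,\kappa,R)$ and $|B(p,R)|\leq C(m,\kappa,r,R)\,|B(p,r)|$.
\item \emph{Buser's Poincar\'e inequality} (\cite{Buser}; see \cite[Section 5.6]{SC}). If $\operatorname{Ric}\geq-(m-1)\kappa$ and a Lipschitz function $F$ has mean $F_B$ on a ball $B$ of radius $r$, then
\[
\int_B(F-F_B)^2\leq C(m,\kappa,r)\int_B|\nabla F|^2.
\]
\item \emph{Croke's inequality} \cite[Theorem 11 and proof of Proposition 14]{Croke}. If the injectivity radius exceeds $2r$ at every point of $B(p,r)$, then $|B(p,r)|\geq c(m)r^m$.
\end{itemize}

\begin{lemma}\label{lemma:volume}
For all $p\in M$, $y\in\Sigma$ and $v\in V$,
\[
|B(p,\epsilon/4)|\geq c,\qquad |B_\Sigma(y,\epsilon/4)|\geq c,\qquad |B_v|\leq C.
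\]
Moreover, a ball of radius $10\epsilon$ contains at most $C$ vertices. In particular, the degrees of $\Gamma$ are at most $C$, and each point of $\widehat M$ lies in at most $C$ of the balls $B_v$.
\end{lemma}

\begin{proof}
By H4 and H5, Croke's inequality gives the second bound, and also the first one when $d(p,\Sigma)\geq2$. If $d(p,y)<2$ for some $y\in\Sigma$, then $B(p,4)$ contains $[0,1]\times B_\Sigma(y,\epsilon/4)$. So $|B(p,4)|\geq c$, and the first bound follows from Bishop--Gromov. The same theorem bounds the volume of any ball of radius at most $11\epsilon$. This gives the third bound, and also the bound on the number of vertices, because the balls $B(v,\epsilon/4)$, $v\in V$, are disjoint.
\end{proof}

\begin{lemma}\label{lemma:chain}
Every $f\in\R^V$ satisfies
\[
\sum_{\substack{v,w\in V\\ d(v,w)<10\epsilon}}\bigl(f(v)-f(w)\bigr)^2\leq Cq(f).
\]
\end{lemma}

\begin{proof}
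Suppose $d(v,w)<10\epsilon$. The points $\pi(v),\pi(w)$ belong to $V_I$ and are joined in $M'$ by a curve of length less than $10\epsilon$. Cut this curve into ten equal arcs, and replace each of the nine division points by a vertex within distance $\epsilon$. Consecutive vertices are less than $3\epsilon$ apart, hence equal or adjacent. Since $v$ and $w$ are equal or adjacent to $\pi(v)$ and $\pi(w)$, they are joined in $\Gamma$ by a path of at most $12$ edges.

By the Cauchy--Schwarz inequality, $(f(v)-f(w))^2$ is at most $12$ times the contribution of this path to $q(f)$. As the degrees are bounded, each edge is used by at most $C$ pairs $(v,w)$.
\end{proof}

\section{Preliminary estimates}\label{sec:prelim}

\subsection{From smooth functions to discrete functions}
Extend each $F\in C^\infty(M)$ by reflection to a Lipschitz function on $\widehat M$, and define $DF\in\R^V$ by
\[
DF(v)=\frac1{|B_v|}\int_{B_v}F.
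\]

\begin{lemma}\label{lemma:D}
Every $F\in C^\infty(M)$ satisfies
\begin{align}
q(DF)&\leq C\|\nabla F\|_M^2,\label{eq:D1}\\
\|F\|_\Sigma^2&\leq C\|DF\|_{V_\Sigma}^2+C\|\nabla F\|_M^2.\label{eq:D2}
\end{align}
\end{lemma}

\begin{proof}
Write $f=DF$ and $e(v)=\int_{B_v}(F-f(v))^2$. The Poincar\'e inequality and the bounded overlap of the balls $B_v$ give
\begin{equation}\label{eq:e}
\sum_{v\in V}e(v)\leq C\int_{\widehat M}|\nabla F|^2=2C\|\nabla F\|_M^2.
\end{equation}
If $v\sim w$, then $B_v\cap B_w$ contains $B(v,\epsilon/4)$. Integrating the inequality $(f(v)-f(w))^2\leq2(F-f(v))^2+2(F-f(w))^2$ over this ball yields
\[
c\bigl(f(v)-f(w)\bigr)^2\leq 2e(v)+2e(w).
\]
Since the degrees are bounded, summing over the edges and using \eqref{eq:e} proves \eqref{eq:D1}.

For $(t,y)\in[0,\epsilon]\times\Sigma$, the fundamental theorem of calculus gives
\[
F(0,y)^2\leq2F(t,y)^2+2\epsilon\int_0^\epsilon|\partial_sF(s,y)|^2\,ds.
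\]
Average over $t$ and integrate over $y$. The balls $B_v$ with $v\in V_\Sigma$ cover $[0,\epsilon]\times\Sigma$, so
\[
\|F\|_\Sigma^2\leq\frac2\epsilon\sum_{v\in V_\Sigma}\int_{B_v}F^2+2\epsilon\|\nabla F\|_M^2.
\]
Now \eqref{eq:D2} follows from \eqref{eq:e}, because $\int_{B_v}F^2=|B_v|f(v)^2+e(v)$.
\end{proof}

\subsection{From discrete functions to Lipschitz functions}
For $v\in V$ and $x\in M$, let
\[
\psi_v(x)=\max\Bigl\{0,\ \frac\epsilon2+d(x,V)-d(x,v)\Bigr\}.
\]
A vertex nearest to $x$ has $\psi_v(x)=\epsilon/2$, so $\Psi:=\sum_v\psi_v\geq\epsilon/2$. The functions $\phi_v=\psi_v/\Psi$ thus form a Lipschitz partition of unity on $M$, attached to thickened Voronoi cells. For $f\in\R^V$, set
\[
Sf=\sum_{v\in V}f(v)\phi_v.
\]

\begin{lemma}\label{lemma:S}
The linear map $S$ is injective, and every $f\in\R^V$ satisfies
\begin{align}
\|f\|_{V_\Sigma}^2&\leq C\|Sf\|_\Sigma^2,\label{eq:S1}\\
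\|\nabla Sf\|_M^2&\leq Cq(f).\label{eq:S2}
\end{align}
\end{lemma}

\begin{proof}
If $d(x,v)<\epsilon/4$ and $w\neq v$, then $d(x,w)>3\epsilon/4>\epsilon/2+d(x,V)$, so $\psi_w(x)=0$. Hence $Sf=f(v)$ on $M\cap B(v,\epsilon/4)$, and $S$ is injective. Integrating $(Sf)^2$ over the disjoint balls $B_\Sigma(v,\epsilon/4)$, $v\in V_\Sigma$, and using Lemma~\ref{lemma:volume} gives \eqref{eq:S1}.

Each $\psi_v$ is $2$-Lipschitz, and it is supported in $B_v$ by \eqref{eq:dense}. Bounded overlap gives $|\nabla\Psi|\leq C$, and therefore $|\nabla\phi_v|\leq(2+|\nabla\Psi|)/\Psi\leq C$ almost everywhere. Fix $w\in V$. On $M\cap B_w$,
\[
Sf=f(w)+\sum_{v:\,d(v,w)<10\epsilon}\bigl(f(v)-f(w)\bigr)\phi_v.
\]
This sum has at most $C$ terms and $|B_w|\leq C$, so
\[
\int_{M\cap B_w}|\nabla Sf|^2\leq C\sum_{v:\,d(v,w)<10\epsilon}\bigl(f(v)-f(w)\bigr)^2.
\]
The balls $B_w$ cover $M$. Summing over $w$ and applying Lemma~\ref{lemma:chain} gives \eqref{eq:S2}.
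\end{proof}

\section{Proof of the comparison theorem}\label{sec:proof}

Each side of Theorem~\ref{thm:main} is given by one proposition. Fix $1\leq k\leq|V_\Sigma|$.

\begin{prop}\label{prop:down}
We have $\sigma_k(\Gamma,V_\Sigma)\leq C\sigma_k(M)$.
\end{prop}

\begin{proof}
Write $\sigma=\sigma_k(\Gamma,V_\Sigma)$. A function $f$ supported in $V_\Sigma$ satisfies $q(f)\leq2\sum_v\deg(v)f(v)^2\leq C\|f\|_{V_\Sigma}^2$. Such functions form a space of dimension at least $k$, so $\sigma\leq C$.

Let $E$ be the span of the first $k$ Steklov eigenfunctions of $M$. There is a non-zero $F\in E$ such that
\[
\sigma\|DF\|_{V_\Sigma}^2\leq q(DF).
\]
Indeed, this is trivial if $DF$ vanishes on $V_\Sigma$ for some non-zero $F\in E$. Otherwise $D(E)$ has dimension $k$, and it follows from \eqref{eq:minmaxG}. For this $F$, Lemma~\ref{lemma:D} gives
\begin{align*}
\sigma\|F\|_\Sigma^2
&\leq C\sigma\|DF\|_{V_\Sigma}^2+C\sigma\|\nabla F\|_M^2\\
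&\leq Cq(DF)+C\|\nabla F\|_M^2
\leq C\|\nabla F\|_M^2
\leq C\sigma_k(M)\|F\|_\Sigma^2.
\end{align*}
As $F$ is harmonic and non-zero, $\|F\|_\Sigma>0$, and the claim follows.
\end{proof}

\begin{prop}\label{prop:up}
We have $\sigma_k(M)\leq C\sigma_k(\Gamma,V_\Sigma)$.
\end{prop}

\begin{proof}
Let $E\subset\R^V$ realize the minimum in \eqref{eq:minmaxG}. By Lemma~\ref{lemma:S}, the space $S(E)$ has dimension $k$, and every $f\in E$ satisfies
\[
\|\nabla Sf\|_M^2\leq Cq(f)\leq C\sigma_k(\Gamma,V_\Sigma)\|f\|_{V_\Sigma}^2\leq C\sigma_k(\Gamma,V_\Sigma)\|Sf\|_\Sigma^2.
\]
It remains to use $S(E)$ as a test space in \eqref{eq:minmaxM}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $k\geq2$ we have $\sigma_k(M)>0$, so $\sigma_k(\Gamma,V_\Sigma)>0$ by Proposition~\ref{prop:up}. If $C$ is the larger of the constants in the two propositions, take $a=1/(2C)$ and $b=2C$.
\end{proof}

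\begin{remark}
Condition H3 was not used. The proofs of the two propositions also apply unchanged to a disconnected manifold in which every component has non-empty boundary.
\end{remark}

\end{document}
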